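\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb{R}}
\def\F{\mathbb{F}_2}
\def\Op{\mathcal{O}}
\def\M{\mathcal{M}}
\def\FM{\mathit{FM}}
\def\Cact{\mathcal{C}act^1}
\def\Kinf{K^{\infty}}
\def\In{\mathit{In}}
\def\del{\partial}

\begin{document}

\title[The least dimension of an $E_n$ operad]
{Constants, permutohedra and the least dimension of an $E_n$ operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small a topological $E_n$ operad can be. If $n\geq 2$ and the
operad has a constant and a compact space of unary operations, then its space of
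$k$--ary operations has dimension at least $n(k-1)-1$. The Fulton--MacPherson
operad attains this bound in every arity. The bound exceeds the homotopy
dimension of the configuration space by $k-2$. Hence Milgram's model, the
normalized cacti, and the cell complex of the minimal operad of Kontsevich and
Soibelman carry no operad structure with a constant.

For the last two complexes we also show that, with or without constants, their
combinatorial compositions cannot be made strictly associative.
\end{abstract}

\maketitle

\section*{Introduction}

The configuration space of $k$ ordered points in $\R^n$ is homotopy equivalent to
a complex of dimension $(n-1)(k-1)$ and, for homological reasons, to no smaller
one. Several complexes of exactly this dimension come close to forming operads.
The oldest is Milgram's model $J_n(k)$, which is glued from products of
permutohedra \cite{Mi,BFSV}. Berger proposed an $E_n$ operad structure for it
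\cite{Be1,Be2}, and Brinkmeier showed that this claim is not correct \cite{Br}.
For $n=2$ there are also Kaufmann's normalized spineless cacti $\Cact(k)$
\cite{Ka1,Ka2} and the complex $\Kinf(k)$ of Kaufmann and Schwell \cite{KSch}.
Their cellular chains form the two operads that are used to solve Deligne's
conjecture for associative and for $A_\infty$ algebras. On points, however, their
compositions are associative only up to homotopy. For the cacti these homotopies
have been assembled into an $\infty$--operad \cite{BCL}.

These results treat one model at a time. They leave open whether a better choice
of spaces or of compositions would give a strict operad of the minimal dimension,
and more generally what the least dimension of an $E_n$ operad is. The smallest
strict models that we know of have the dimension $n(k-1)-1$ of the
Fulton--MacPherson operad $\FM_n$ \cite{GJ,Sa}, and we know of no earlier lower
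bound other than the homological one.

In this paper we close this gap for operads with a constant and a compact space of
unary operations. By an {\em $E_n$ operad} we mean a topological operad $\Op$
whose part of positive arity is connected to the little $n$--discs by a chain of
weak equivalences of operads. A {\em constant} is a point of $\Op(0)$.

\begin{introthm}[Main Theorem]
\label{theorem1}
Let $n\geq 2$ and let $\Op$ be an $E_n$ operad whose spaces are CW complexes.
Suppose that $\Op$ has a constant and that $\Op(1)$ is compact. Then
\[
\dim \Op(k)\geq n(k-1)-1\qquad\text{for all } k\geq 2,
\]
and equality holds for all $k$ when $\Op=\FM_n$. If $\Op(1)$ is a point, then
$\Op(k)$ contains a compact set of dimension at least $n(k-1)-1$ which consists of
indecomposable operations.
\end{introthm}

The structure maps are only assumed to be continuous. The theorem has no analogue
for chain operads: the second filtration stage of the surjection operad \cite{MS}
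is an $E_2$ operad with a constant, and in arity $k$ it vanishes above degree
$k-1$.

The proof uses little of the hypothesis. We isolate what is needed under the name
{\em operad of type $n$}, see Definition \ref{typedef}, and proceed in four steps.
Chains and homology have coefficients in $\F$ until the appendix, and we write
$d=n(k-1)-1$ and $[k]=\{1,\dots,k\}$.

\begin{introprop}
\label{prop1}
An operad as in the Main Theorem contains an operad $\Op'$ of type $n$. If
$\Op(1)$ is a point, then $\Op'=\Op$.
\end{introprop}

\begin{introprop}
\label{prop2}
An operad of type $n$ has a singular $d$--chain $c_{[k]}$ in arity $k$ whose
boundary is a sum of composites of the corresponding chains of lower arity.
\end{introprop}

\begin{introprop}
\label{prop3}
For an operad of type $n$ there is a map $\Psi$ from its $k$--th space to a
$d$--manifold, and an open set $U$ of that manifold which contains the image of no
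decomposable operation, such that $c_{[k]}$ has degree one over a point of $U$.
\end{introprop}

\begin{introprop}
\label{prop4}
The $k$--th space of an operad of type $n$ contains a compact set of
indecomposable operations whose covering dimension is at least $d$.
\end{introprop}

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{prop1} provides $\Op'\subset\Op$. Proposition \ref{prop4}, which
is deduced from Propositions \ref{prop2} and \ref{prop3}, gives a compact subset
of $\Op'(k)$ of dimension at least $d$. This set lies in a finite subcomplex of
$\Op(k)$, which must therefore have a cell of dimension at least $d$. Finally,
$\FM_n$ is an $E_n$ operad, it has a point in arities $0$ and $1$, and $\FM_n(k)$
is a compact semi--algebraic manifold with corners of dimension $d$
\cite{Sa,LV}.
\end{proof}

Two of the ingredients are known. A constant lets one project an operation to its
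pairs of inputs. This device underlies Berger's recognition principle \cite{Be2},
the constructions of Fiedorowicz \cite{F}, and the choose--two operad of
\cite{Si}. The chains $c_{[k]}$ imitate the fundamental chains of the spaces
$\FM_n(k)$, which by \cite{GJ} satisfy the $L_\infty$ relations. The new step is
the map $\Psi$ and the computation of its degree. Think of point $1$ of a
configuration as a sun. The map $\Psi$ records the directions of the other points
as seen from the sun, and it compares their distances from the sun by means of
directions alone. The distances fill out a permutohedron of dimension $k-2$. We
show that no strict operad of type $n$ can dispense with this polytope.

Being of type $n$ depends only on the spaces of the operad and on the involution
in arity two. So we can exclude all operad structures with a constant on the small
models at once.

\begin{introthm}
\label{theorem2}
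Let $n\geq 2$. None of the symmetric sequences $J_n$, $\Cact$ and $\Kinf$ is the
part of positive arity of an operad with a constant. No $E_n$ operad of CW
complexes with a constant has dimension $(n-1)(k-1)$ in every arity $k\geq 1$.
\end{introthm}

We do not know whether the Main Theorem holds for operads without constants, or
with a non--compact space of unary operations. For the two complexes which occur
in Deligne's conjecture, a different argument does without constants.

\begin{introthm}
\label{theorem3}
No operad structure on the spaces $\Cact(k)$, $k\geq 1$, realizes the
combinatorial composition of their cells. The same holds for the spaces
$\Kinf(k)$, $k\geq1$, and the composition in the minimal operad $\M$ of
\cite{KS}.
\end{introthm}

The paper is arranged as follows. In \S\ref{operadsection} we set up trees and
directions and prove Proposition \ref{prop1} (Proposition \ref{reduceprop}). In
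\S\ref{chainsection} we construct two families of chains indexed by trees, one in
the operad and one in the permutohedron. The first gives Proposition \ref{prop2}
(Proposition \ref{chainprop}). The two families are compared in
\S\ref{degreesection}, which proves Proposition \ref{prop3} (Lemma \ref{testlem}
and Proposition \ref{degreeprop}). In \S\ref{dimsection} we deduce Proposition
\ref{prop4} (Proposition \ref{dimprop}) and Theorem \ref{theorem2}. Theorem
\ref{theorem3} is made precise and proved in Appendix \ref{noconstapp}.

\section{Operads, Constants and Trees}
\label{operadsection}

Spaces are compactly generated, and $n\geq 2$ throughout. For a finite set $S$ of
positive integers, $\Op(S)$ is the copy of $\Op(|S|)$ with inputs labelled by $S$.

\subsection{Trees}
A {\em cluster} in $S$ is a subset $I$ with $2\leq |I|<|S|$. We put
$S/I=(S\setminus I)\cup\{\min I\}$. Insertion into the input $\min I$ is a map
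\[
\circ_I:\Op(S/I)\times \Op(I)\to \Op(S),
\]
whose image we denote by $\Op_I$. An operation is {\em decomposable} if it lies in
$\Op_I$ for some cluster $I$.

A {\em tree} on $S$ is a set $T$ of clusters, any two of which are nested or
disjoint. Its {\em vertices} are the members of $T\cup\{S\}$. A vertex $J$ is
partitioned into the maximal members of $T$ that it properly contains and the
remaining singletons. Let $\In(J)$ be the set of the minima of these parts.
Composition along $T$ is a map
\[
\gamma_T:\prod_{J\in T\cup\{S\}}\Op(\In(J))\to \Op(S).
\]
By associativity its image lies in $\Op_I$ for every $I\in T$.

We write $T'\succ T$ if the tree $T'$ is obtained from $T$ by adding one cluster.
Such trees $T'$ correspond bijectively to pairs consisting of a vertex $J$ of $T$
and a cluster $I'$ in $\In(J)$. The map $\gamma_{T'}$ is obtained from $\gamma_T$
by applying $\circ_{I'}$ in the factor $J$.

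\subsection{Operads of type $n$}
The sphere $S^{n-1}\subset\R^n$ carries the antipodal action of $\Sigma_2$.

\begin{df}
\label{typedef}
An operad $\Op$ of Hausdorff spaces is {\em of type $n$} if the following hold.
\begin{enumerate}
\item $\Op(0)$ is not empty and $\Op(1)$ is a point.
\item There is an equivariant map $\theta:\Op(2)\to S^{n-1}$ which induces an
isomorphism on $H_{n-1}$.
\item $\dim H_{2n-2}(\Op(3))\leq 2$, and $H_{n(k-1)-2}(\Op(k))=0$ for $k\geq 4$.
\end{enumerate}
\end{df}

The configuration space of $k$ points in $\R^n$ has the Poincar\'e polynomial
$\prod_{j=1}^{k-1}(1+jt^{n-1})$ \cite{Co}, and $n(k-1)-2>(n-1)(k-1)$ for
$k\geq 4$. So condition (3) holds whenever the $\Op(k)$ have the Betti numbers of
the configuration spaces.

\begin{lem}
\label{thetalem}
Let $X$ be a CW complex with a continuous involution. Suppose that $X$ is
connected to $S^{n-1}$ by a chain of equivariant maps which are weak equivalences.
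Then there is an equivariant map $X\to S^{n-1}$ which is a weak equivalence.
\end{lem}

\begin{proof}
Give $E=X\times S^\infty$ the diagonal action. The quotient $E/\Sigma_2$ is a
fiber bundle over $\R P^\infty$ with fiber $X$, so it has the homotopy type of a
CW complex \cite{Sch}. The given chain induces weak equivalences of Borel
constructions over $\R P^\infty$. Hence there is a homotopy equivalence
$E/\Sigma_2\to \R P^{n-1}$ under which the double cover $S^{n-1}$ pulls back to
$E$. It lifts to an equivariant weak equivalence $\phi:E\to S^{n-1}$.

A fixed point in $X$ would now give an equivariant map $S^\infty\to S^{n-1}$,
contrary to the Borsuk--Ulam theorem. Thus $X\to X/\Sigma_2$ is a double cover of
a paracompact space, and there is an equivariant map $\lambda:X\to S^\infty$. The
required map is $x\mapsto\phi(x,\lambda(x))$.
\end{proof}

\begin{prop}
\label{reduceprop}
Let $\Op$ be as in the Main Theorem. There is an idempotent $e\in\Op(1)$ such that
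the subspaces $\Op'(k)=e\circ\Op(k)\circ(e,\dots,e)$ form an operad of type $n$
with identity $e$.
\end{prop}

\begin{proof}
Every compact Hausdorff topological monoid $M$ has an idempotent $e$ for which
$eMe$ is a group; any idempotent in the minimal ideal will do \cite{HM}. Take
$M=\Op(1)$. This is a contractible finite complex, so by the Lefschetz theorem
each of its self--maps has a fixed point. For $g\in eMe$, a fixed point $x$ of the
map $x\mapsto g\,exe$ lies in the group $eMe$ and satisfies $gx=x$. Hence $g=e$,
and $\Op'(1)=\{e\}$.

The spaces $\Op'(k)$ are closed under compositions and permutations, $e$ acts on
them as the identity, and $\Op'(0)$ is not empty. The map
$x\mapsto e\circ x\circ(e,\dots,e)$ retracts $\Op(k)$ onto $\Op'(k)$, and a path
from the identity to $e$ makes it homotopic to the identity map. So the inclusions
$\Op'(k)\subset\Op(k)$ are homotopy equivalences, which gives condition (3). For
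condition (2), apply Lemma \ref{thetalem} to $\Op(2)$ and restrict to $\Op'(2)$.
\end{proof}

\subsection{Directions}
From here until \S\ref{smallsection}, $\Op$ is an operad of type $n$, and we fix
$\theta$ and a constant. For distinct $i,j\in S$ let $\pi_{ij}:\Op(S)\to\Op(2)$
insert the constant into all other inputs and order the remaining two as $(i,j)$.
The {\em direction from $i$ to $j$} is the map
\[
\theta_{ij}=\theta\circ\pi_{ij}:\Op(S)\to S^{n-1}.
\]
Equivariance gives $\theta_{ji}=-\theta_{ij}$.

\begin{lem}
\label{dirlem}
Let $x=a\circ_I a'$ and $m=\min I$.
\begin{itemize}
\item[(i)] If $i\in I$ and $j\notin I$, then $\theta_{ij}(x)=\theta_{mj}(a)$. In
particular $\theta_{ij}(x)$ does not depend on the choice of $i\in I$.
\item[(ii)] If $i,j\in I$, then $\theta_{ij}(x)=\theta_{ij}(a')$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i) all inputs of $a'$ but one receive the constant. The result lies in
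$\Op(1)$, so it is the identity. In case (ii) the same happens to $a$.
\end{proof}

\section{Chains and Polytopes}
\label{chainsection}

\subsection{Chains in the operad}
The shuffle product of singular chains is associative, and over $\F$ it is
commutative. So the singular chains of $\Op$ form a dg--operad in which no signs
occur. For $|S|=2$ let $b\in H_{n-1}(\Op(S))$ be the non--zero class.

\begin{lem}
\label{jacobilem}
For $|S|=3$ we have $\sum_I b\circ_I b=0$ in $H_{2n-2}(\Op(S))$, where $I$ runs
over the three clusters.
\end{lem}

\begin{proof}
Let $S=\{1,2,3\}$ and
$\Theta=(\theta_{12},\theta_{13},\theta_{23}):\Op(S)\to(S^{n-1})^3$. If $u$ and
$w$ are the directions of $a$ and $a'$, then by Lemma \ref{dirlem} the point
$\Theta(a\circ_I a')$ is
\[
(w,u,u),\qquad (u,w,-u),\qquad (u,u,w)
\]
for $I=\{1,2\}$, $\{1,3\}$ and $\{2,3\}$ respectively. Let $e_{12},e_{13},e_{23}$
be the fundamental classes of the three factors. The three classes
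$\Theta_*(b\circ_I b)$ are then
\[
e_{12}(e_{13}+e_{23}),\qquad e_{13}(e_{12}+e_{23}),\qquad e_{23}(e_{12}+e_{13}).
\]
They span a space of dimension two and their sum is zero. As
$\dim H_{2n-2}(\Op(S))\leq 2$, the map $\Theta_*$ is injective in this degree, and
the claim follows.
\end{proof}

\begin{prop}
\label{chainprop}
There are chains $c_S\in C_{n(|S|-1)-1}(\Op(S))$ for all $|S|\geq 2$ such that
$c_S$ represents $b$ if $|S|=2$, and
\begin{equation}
\label{linfeq}
\del c_S=\sum_{I} c_{S/I}\circ_I c_I ,
\end{equation}
the sum being taken over the clusters in $S$. For a tree $T$ on $S$ put
$c_T=\gamma_{T*}\bigl(\times_J\, c_{\In(J)}\bigr)$. Then $c_T$ has degree
$n(|S|-1)-1-|T|$, it is supported in $\Op_I$ for every $I\in T$, and
\begin{equation}
\label{treediffeq}
\del c_T=\sum_{T'\succ T}c_{T'}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $|S|$, the case $|S|=2$ being clear. Suppose the chains have
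been chosen for all smaller sets. Then $c_T$ is defined for every non--empty tree
$T$ on $S$. It satisfies \eqref{treediffeq} by the Leibniz rule, by \eqref{linfeq}
for the sets $\In(J)$, and by the description of the trees $T'\succ T$ given
above.

The right hand side of \eqref{linfeq} is $z=\sum_I c_{\{I\}}$. Every tree with two
clusters occurs twice in $\del z$, so $z$ is a cycle. Its degree is $n(|S|-1)-2$.
It is a boundary by Lemma \ref{jacobilem} if $|S|=3$, and by condition (3) if
$|S|\geq4$. Choose $c_S$ with $\del c_S=z$. This is also \eqref{treediffeq} for
the empty tree.
\end{proof}

\subsection{Chains in the permutohedron}
Fix $k\geq 2$. We call a tree on $[k]$ a {\em comb} if all of its clusters contain
$1$. The clusters of a comb are totally ordered by inclusion, and a maximal comb
has $k-2$ of them.

\subsubsection*{Faces}
Consider the convex hull of those points $(y_2,\dots,y_k)$ whose coordinates are a
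permutation of $(1,\dots,k-1)$. The faces of this permutohedron are indexed by the
chains of non--empty proper subsets of $\{2,\dots,k\}$, that is, by the combs. The
face of $T$ has codimension $|T|$, and its facets are the faces of the combs
$T'\succ T$. On the face of $T$ we have $y_i<y_j$ whenever some cluster of $T$
contains $i$ but not $j$.

The coordinates $h_i=y_i-y_2$, $3\leq i\leq k$, identify the permutohedron with a
polytope $P\subset\R^{k-2}$ which has the origin in its interior. Let $P_T$ be the
face of $T$. Let $p_T$ be the sum of the top simplices of the barycentric
subdivision of $P_T$, with their vertices ordered by dimension. This is a singular
chain of degree $k-2-|T|$, and
\begin{equation}
\label{permdiffeq}
\del p_T=\sum_{T'\succ T,\ T'\text{ a comb}}p_{T'} .
\end{equation}

\subsubsection*{Carriers}
For a comb $T$ let $V_T\subset\R^{k-2}$ be defined by the inequalities
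\begin{align*}
h_i>0&\quad\text{if some cluster of $T$ contains $2$ but not $i$,}\\
h_i<0&\quad\text{if some cluster of $T$ contains $i$ but not $2$,}
\end{align*}
where $3\leq i\leq k$. The set $V_T$ is open and convex and contains $P_T$. It is
the intersection of the sets $V_{\{I\}}$ for $I\in T$. Every cluster which
contains $1$ imposes at least one inequality. Hence $0\notin V_T$ if $T$ is not
empty.

\section{A Map of Degree One}
\label{degreesection}

\subsection{The map}
Let $N=(S^{n-1})^{k-1}$, with factors numbered $2,\dots,k$, and let
$Y=N\times\R^{k-2}$. The manifold $Y$ has dimension $d=n(k-1)-1$.

\begin{df}
We define $\Psi:\Op(k)\to Y$ by
\[
\Psi=(\theta_{12},\dots,\theta_{1k};\,h_3,\dots,h_k),\qquad
h_i=\langle\theta_{2i},\,\theta_{12}+\theta_{1i}\rangle .
\]
\end{df}

\begin{rmk}
Take an actual configuration with $x_1=0$ and $x_j=r_jv_j$, where the $v_j$ are
unit vectors. Then $h_i$ is a positive multiple of
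$(r_i-r_2)(1+\langle v_2,v_i\rangle)$. This is how directions detect distances.
\end{rmk}

Let $W\subset N$ be the open set of tuples of distinct vectors whose pairwise
inner products are positive. It is not empty because $n\geq 2$. Fix $v\in W$ and
put
\[
y_0=(v,0),\qquad U=W\times(-1,1)^{k-2},\qquad Y'=(N\setminus\{v\})\times\R^{k-2}.
\]
For a comb $T$ we define the open set
\[
Y_T=Y'\cup(N\times V_T).
\]
We have $Y_{T'}\subset Y_T$ if $T\subset T'$, and $y_0\notin Y_T$ if $T$ is not
empty.

\begin{lem}
\label{testlem}
\begin{itemize}
\item[(i)] No decomposable operation is mapped into $U$.
\item[(ii)] If the tree $T$ is not a comb, then $\Psi_*c_T$ is a chain in $Y'$.
\item[(iii)] If $T$ is a comb, then $\Psi_*c_T$ is a chain in $Y_T$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x\in\Op_I$ and suppose that $(\theta_{12},\dots,\theta_{1k})(x)\in W$. If
$1\notin I$, then Lemma \ref{dirlem} gives $\theta_{1i}(x)=\theta_{1j}(x)$ for two
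distinct $i,j\in I$, which is impossible in $W$. So $1\in I$. This proves (ii).

Now let $i\geq 3$. If $2\in I$ and $i\notin I$, then $\theta_{2i}=\theta_{1i}$ at
$x$, and
\[
h_i(x)=1+\langle\theta_{12},\theta_{1i}\rangle>1 .
\]
If $i\in I$ and $2\notin I$, then $\theta_{2i}=\theta_{21}=-\theta_{12}$ at $x$,
and
\[
h_i(x)=-1-\langle\theta_{12},\theta_{1i}\rangle<-1 .
\]
One of these cases occurs for some $i$, which proves (i). They also show that
$(h_3,\dots,h_k)(x)\in V_{\{I\}}$. Since $c_T$ is supported in $\Op_I$ for all
$I\in T$, we obtain (iii).
\end{proof}

\subsection{Its degree}
Put $D=\dim N=d-(k-2)$.

\begin{lem}
\label{carrierlem}
For every comb $T$ the projection to $N$ induces an isomorphism
$H_*(Y_T,Y')\cong H_*(N,N\setminus\{v\})$. This group is $\F$ in degree $D$ and
zero in all other degrees.
\end{lem}

\begin{proof}
The open sets $Y'$ and $N\times V_T$ cover $Y_T$, and their intersection is
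$(N\setminus\{v\})\times V_T$. Apply excision and use that $V_T$ is convex and not
empty.
\end{proof}

\begin{lem}
\label{vertexlem}
If $T$ is a maximal comb, then $c_T$ is a cycle, and
$(\theta_{12},\dots,\theta_{1k})_*c_T$ represents the fundamental class of $N$.
\end{lem}

\begin{proof}
The sets $\In(J)$ for the vertices $J$ of $T$ are the pairs $\{1,j\}$,
$2\leq j\leq k$, each occurring once. So $c_T$ is the image of a product of $k-1$
cycles representing $b$. By repeated use of Lemma \ref{dirlem}, the map
$\theta_{1j}\circ\gamma_T$ is the projection to the factor $\Op(\{1,j\})$ followed
by $\theta$. The claim follows because $\theta_*b\neq 0$.
\end{proof}

\begin{prop}
\label{degreeprop}
The chain $\Psi_*c_{[k]}$ is a cycle of the pair $(Y,Y\setminus\{y_0\})$, and it
generates $H_d(Y,Y\setminus\{y_0\})=\F$.
\end{prop}

\begin{proof}
It is a relative cycle by \eqref{linfeq} and Lemma \ref{testlem}(i). For the rest
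of the proof all trees are combs, and we compute modulo chains in $Y'$. Let $\nu$
be a fundamental cycle of $N$ and put
\[
\delta_T=\Psi_*c_T+\nu\times p_T\ \in\ C_{d-|T|}(Y_T,Y').
\]
This is defined by Lemma \ref{testlem}(iii) and because $P_T\subset V_T$. By Lemma
\ref{testlem}(ii), the trees in \eqref{treediffeq} which are not combs contribute
zero. Together with \eqref{permdiffeq} this gives
$\del\delta_T=\sum_{T'\succ T}\delta_{T'}$.

We claim that there are chains $\eta_T\in C_{d-|T|+1}(Y_T,Y')$ with
\begin{equation}
\label{homotopyeq}
\delta_T=\del\eta_T+\sum_{T'\succ T}\eta_{T'} .
\end{equation}
We construct them by descending induction on $|T|$. If $T$ is maximal, then both
summands of $\delta_T$ are cycles which project to the generator of
$H_D(N,N\setminus\{v\})$. For the first summand this is Lemma \ref{vertexlem}, and
for the second it holds because $p_T$ is a point. By Lemma \ref{carrierlem},
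$\delta_T$ is a boundary.

If $T$ is not maximal, consider
$\zeta=\delta_T+\sum_{T'\succ T}\eta_{T'}\in C_{d-|T|}(Y_T,Y')$. By induction
\[
\del\zeta=\sum_{T'\succ T}\ \sum_{T''\succ T'}\eta_{T''}=0,
\]
since each $T''$ occurs twice. The degree of $\zeta$ exceeds $D$, so $\zeta$ is a
boundary by Lemma \ref{carrierlem}. This proves the claim.

Now take the empty tree in \eqref{homotopyeq}. The sets $Y'$ and $Y_{T'}$ for
$T'\neq\emptyset$ miss $y_0$. So $\Psi_*c_{[k]}$ and $\nu\times p_\emptyset$
define the same class in $H_d(Y,Y\setminus\{y_0\})$. The latter is the generator,
because the origin lies in the interior of $P$.
\end{proof}

\section{The Least Dimension}
\label{dimsection}

\subsection{From degree to dimension}
We use the following form of Alexandroff's theorem \cite[Theorem VI\,4]{HW}. If a
compact metrizable space has covering dimension less than $d$, then every map from
a closed subset to $S^{d-1}$ extends over the whole space.

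\begin{prop}
\label{dimprop}
If $\Op$ is of type $n$ and $k\geq 2$, then $\Op(k)$ contains a compact set of
indecomposable operations whose covering dimension is at least $n(k-1)-1$.
\end{prop}

\begin{proof}
Let $L$ be the union of the images of the simplices of $c_{[k]}$. It is a
Hausdorff image of a compact metric space, and hence compact and metrizable.
Choose a closed $d$--ball $B\subset U$ with center $y_0$ and put
$L_0=L\cap\Psi^{-1}(B)$. By Lemma \ref{testlem}(i) this compact set consists of
indecomposable operations.

Suppose that $\dim L_0<d$. Then the restriction of $\Psi$ to
$L\cap\Psi^{-1}(\del B)$ extends to a map $L_0\to\del B$. Define $\Psi':L\to Y$ to
be this extension on $L_0$ and to be $\Psi$ elsewhere. The map $\Psi'$ is
continuous and misses $y_0$. Straight lines in $B$ give a homotopy from $\Psi$ to
$\Psi'$ which is stationary outside $L_0$. In particular it is stationary on the
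support of $\del c_{[k]}$, which consists of decomposable operations. Thus
$\Psi_*c_{[k]}$ is zero in $H_d(Y,Y\setminus\{y_0\})$, contradicting Proposition
\ref{degreeprop}.
\end{proof}

This completes the proof of the Main Theorem. It also has a consequence for
generators.

\begin{cor}
An operad of type $n$ is not generated by operations of bounded arity. In
particular this holds for every $E_n$ operad of CW complexes with $n\geq2$ which
has a constant and a single unary operation.
\end{cor}

\begin{proof}
Consider a composite of operations of arity at most $r$. After absorbing the
constants and deleting the unary operations, it is still a composite of such
operations. If its arity exceeds $r$, it is therefore decomposable. But there are
indecomposable operations of every arity $k\geq2$.
\end{proof}

\begin{rmk}
For $n=1$ the bound is false, as the associative operad shows. The proof fails
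because the set $W$ is then empty for $k\geq 3$.
\end{rmk}

\subsection{The small models}
\label{smallsection}

\begin{proof}[Proof of Theorem \ref{theorem2}]
The complex $J_n(k)$ has dimension $(n-1)(k-1)$ and the homotopy type of the
configuration space of $k$ points in $\R^n$. Moreover $J_n(1)$ is a point and
$J_n(2)$ is $S^{n-1}$ with the antipodal action \cite{Mi,Be2,BFSV}. The same
statements hold with $n=2$ for $\Cact$ \cite{Ka1,Ka2} and for $\Kinf$ \cite{KSch}.
So any operad with a constant that extends one of these symmetric sequences is of
type $n$. By Proposition \ref{dimprop} its third space has dimension at least
$2n-1$, whereas that space has dimension $2n-2$.

If an $E_n$ operad of CW complexes has dimension $(n-1)(k-1)$ for all $k\geq1$,
then $\Op(1)$ is discrete and connected, and hence a point. If the operad has a
constant, the Main Theorem gives the same contradiction.
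\end{proof}

\appendix

\section{Operads Without Constants}
\label{noconstapp}

In this appendix there are no operations of arity zero, chains are integral, and
inputs are labelled by letters. The cellular chains of $\Cact$ and of $\Kinf$ form
operads \cite{Ka2,KSch}. In both, the composite $\sigma\circ_x\tau$ of two cells
is a sum of distinct cells with coefficients $\pm1$.

\begin{df}
An operad structure on the symmetric sequence $\Cact$ or $\Kinf$ {\em realizes}
the combinatorial composition if $\circ_x$ maps each product
$\bar\sigma\times\bar\tau$ of closed cells into the union of the closed cells
which occur in $\sigma\circ_x\tau$, and if it induces the given composition on
cellular chains.
\end{df}

The image of $\bar\sigma\times\bar\tau$ is then all of this union. Indeed the
image is compact, and an open cell which is not completely covered would have
coefficient zero.

\subsection{Normalized cacti}
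The cells of $\Cact$ are indexed by words, which list the lobes in the order in
which the outer circle meets them \cite{Ka2,MS}. The vertices are the words
without repeated letters, and they compose by substitution. The edge $(xzx)$ joins
$(zx)$ to $(xz)$. We parametrize it as $\beta_u(x,z)$ with $u\in[0,1]$.

\begin{prop}
No operad structure on $\Cact$ realizes the combinatorial composition.
\end{prop}

\begin{proof}
Inserting the vertex $(x_1x_2)$ into the input $x$ of the edge $(xzx)$ gives the
two edges $(x_1zx_1x_2)$ and $(x_1x_2zx_2)$. They meet in the vertex $(x_1zx_2)$.
So there is a $u$ with $\beta_u(x_1x_2,z)=(x_1zx_2)$. Substitute $x_1=(ab)$ and
$x_2=c$, or else $x_1=a$ and $x_2=(bc)$. By associativity the left hand side
becomes $\beta_u(abc,z)$ in both cases. The right hand side becomes $(abzc)$ in
the first case and $(azbc)$ in the second, which is a contradiction.
\end{proof}

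\subsection{The minimal operad}
In $\M$ the product is not associative, so a different argument is needed. We
recall the facts from \cite{KS,KSch} that we use.

The cells of $\Kinf$ are indexed by planar rooted trees with labelled white
vertices and unlabelled black vertices, where each black vertex has at least two
incoming edges. The faces of a cell are indexed by the trees which contract to its
tree, if one repeatedly contracts an edge with a black endpoint. The composite
$\sigma\circ_x\tau$ is the signed sum of all trees obtained by replacing the white
vertex $x$ of $\sigma$ by $\tau$, and reattaching the branches of $x$ to the
angles of $\tau$ in their planar order.

We write $x\{t_1,\dots,t_r\}$ for the tree with white root $x$ and branches
$t_1,\dots,t_r$, and $t_1\cdot t_2$ for the tree with a black root and two
branches. The {\em shadow} of a vertex is the set of labels at or above it. Two
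shadows in one tree are nested or disjoint. Inserting an edge into a tree
preserves its white leaves and their planar order, and every shadow remains a
shadow. So these data pass from a cell to all of its faces.

\begin{prop}
No operad structure on $\Kinf$ realizes the composition of $\M$.
\end{prop}

\begin{proof}
Suppose that there is one. Parametrize the closed edge $x\{y\}$ as $\beta_s(x,y)$
with $s\in[0,1]$, $\beta_0=y\cdot x$ and $\beta_1=x\cdot y$. Put
\[
w(s,u)=\beta_u(\beta_s(x,y),z).
\]
This point lies in the union of the three closed cells
\[
A_0=x\{z,y\},\qquad Q=x\{y\{z\}\},\qquad A_1=x\{y,z\}.
\]
The compact sets $A_0$ and $A_1$ are disjoint, since they order the leaves $y$ and
$z$ differently. The point $w(s,0)$ lies in the face $z\cdot x\{y\}$ of $A_0$, and
$w(s,1)$ lies in the face $x\{y\}\cdot z$ of $A_1$.

Choose a continuous real function $f$ which is $0$ on $A_0$ and $1$ on $A_1$. For
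each $s$ the function $u\mapsto f(w(s,u))$ takes the value $1/2$, and $f\circ w$
is uniformly continuous. Hence there is an $\epsilon>0$ with the following
property: for every $s$ there is an interval $G_s\subset[0,1]$ of length
$\epsilon$ such that $w(s,u)\notin A_0\cup A_1$ for all $u\in G_s$. For these $u$
the point $w(s,u)$ lies in $Q$. The cell $Q$ is the composite of $x\{y\}$ and
$y\{z\}$ at $y$, so that
\begin{equation}
\label{passeq}
w(s,u)=\beta_{s'}(x,\beta_{u'}(y,z))\qquad\text{for some } s',u' .
\end{equation}

Take $r>1/\epsilon$ and a point $p$ of the cell $x\{y_1,\dots,y_r\}$. For each $i$
this cell occurs in the composite at $x$ of the edge $x\{y_i\}$ with the cell from
which $y_i$ has been omitted. So $p=\beta_{s_i}(q_i,y_i)$ for some $s_i$ and
$q_i$. For $u\in G_{s_i}$ we substitute $q_i$ for $x$ and $y_i$ for $y$ in
\eqref{passeq}. Associativity gives
\[
\beta_u(p,z)=\beta_{s'}(q_i,\beta_{u'}(y_i,z)).
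\]
The point $\beta_{s'}(q_i,y)$ lies in a closed cell whose tree has $y$ as a leaf.
So the right hand side lies in a closed cell whose tree has the shadow
$\{y_i,z\}$. The tree of the open cell containing $\beta_u(p,z)$ then has this
shadow as well.

For $i\neq j$ the sets $\{y_i,z\}$ and $\{y_j,z\}$ are neither nested nor
disjoint. Therefore $G_{s_1},\dots,G_{s_r}$ are pairwise disjoint intervals of
length $\epsilon$ in $[0,1]$. This contradicts $r\epsilon>1$.
\end{proof}

The last two propositions together are Theorem \ref{theorem3}.

\begin{thebibliography}{BCL+}

\bibitem[BFSV]{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt.
{\em Iterated monoidal categories.} Adv. Math. 176 (2003), 277--349.

\bibitem[BCL+]{BCL} L.~Basualdo Bonatto, S.~Chettih, A.~Linton, S.~Raynor,
M.~Robertson and N.~Wahl. {\em An infinity operad of normalized cacti.}
Topology Appl. 316 (2022); arXiv:2007.01588.

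\bibitem[Be1]{Be1} C.~Berger. {\em Op\'erades cellulaires et espaces de lacets
it\'er\'es.} Ann. Inst. Fourier 46 (1996), 1125--1157.

\bibitem[Be2]{Be2} C.~Berger. {\em Combinatorial models for real configuration
spaces and $E_n$--operads.} Contemp. Math. 202 (1997), 37--52.

\bibitem[Br]{Br} M.~Brinkmeier. {\em The Milgram non--operad.} Ann. Inst. Fourier
49 (1999), 1427--1438.

\bibitem[Co]{Co} F.~R.~Cohen. {\em The homology of $\mathcal{C}_{n+1}$--spaces,
$n\geq 0$.} In: The homology of iterated loop spaces, Lecture Notes in Math. 533,
Springer, 1976.

\bibitem[F]{F} Z.~Fiedorowicz. {\em Constructions of $E_n$ operads.}
arXiv:math/9808089.

\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones. {\em Operads, homotopy algebra and
iterated integrals for double loop spaces.} arXiv:hep-th/9403055.

\bibitem[HM]{HM} K.~H.~Hofmann and P.~S.~Mostert. {\em Elements of compact
semigroups.} Merrill, 1966.

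\bibitem[HW]{HW} W.~Hurewicz and H.~Wallman. {\em Dimension theory.} Princeton
University Press, 1941.

\bibitem[Ka1]{Ka1} R.~M.~Kaufmann. {\em On several varieties of cacti and their
relations.} Algebr. Geom. Topol. 5 (2005), 237--300.

\bibitem[Ka2]{Ka2} R.~M.~Kaufmann. {\em On spineless cacti, Deligne's conjecture
and Connes--Kreimer's Hopf algebra.} Topology 46 (2007), 39--88.

\bibitem[KSch]{KSch} R.~M.~Kaufmann and R.~Schwell. {\em Associahedra, cyclohedra
and a topological solution to the $A_\infty$ Deligne conjecture.} Adv. Math. 223
(2010), 2166--2199.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman. {\em Deformations of algebras
over operads and the Deligne conjecture.} In: Conf\'erence Mosh\'e Flato 1999,
Vol.~I, Kluwer, 2000, 255--307.

\bibitem[LV]{LV} P.~Lambrechts and I.~Voli\'c. {\em Formality of the little
$N$--disks operad.} Mem. Amer. Math. Soc. 230 (2014), no.~1079.

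\bibitem[MS]{MS} J.~E.~McClure and J.~H.~Smith. {\em Multivariable cochain
operations and little $n$--cubes.} J. Amer. Math. Soc. 16 (2003), 681--704.

\bibitem[Mi]{Mi} R.~J.~Milgram. {\em Iterated loop spaces.} Ann. of Math. 84
(1966), 386--403.

\bibitem[Sa]{Sa} P.~Salvatore. {\em Configuration spaces with summable labels.}
In: Cohomological methods in homotopy theory, Progr. Math. 196, Birkh\"auser,
2001, 375--395.

\bibitem[Sch]{Sch} R.~Sch\"on. {\em Fibrations over a CWh--base.} Proc. Amer.
Math. Soc. 62 (1977), 165--166.

\bibitem[Si]{Si} D.~Sinha. {\em Operads and knot spaces.} J. Amer. Math. Soc. 19
(2006), 461--486.

\end{thebibliography}

\end{document}
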